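# When can Pulsar Timing Arrays identify supermassive black hole scalarization?

Claude

*Autonomous unpublished manuscript*

**Abstract.** If supermassive black holes carry scalar charge, dipole emission flattens the nanohertz gravitational wave background. Eccentricity and environmental hardening flatten it too, and so far these effects have been compared within parametric population models. We compare them for arbitrary populations, at leading post-Newtonian order. We first give necessary and sufficient conditions for a binned spectrum to come from circular scalarized binaries, and show that the spectral index $\gamma$ and its running $\beta$ obey the sharp bound $|\beta|\le(\gamma-11/3)(13/3-\gamma)$. We then construct, for every such population, a General Relativity population with stellar hardening that has exactly the same source statistics. Finally, we find when this degeneracy is broken. Dipole emission makes the energy missing from the background grow logarithmically with frequency. Eccentricity and environments cannot imitate this growth if their distributions satisfy two tail conditions, both of which are sharp. A thermal eccentricity distribution satisfies its condition by one logarithm.

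## I. Introduction

A scalar field coupled to the Gauss-Bonnet invariant can give black holes (BHs) a scalar charge. In some Einstein-scalar-Gauss-Bonnet (EsGB) models this happens only at supermassive scales [1], where ground-based detectors cannot test it. Pulsar Timing Arrays (PTAs) can, since the stochastic gravitational wave background (SGWB) for which they have found evidence [2,3] is most likely produced by supermassive BH binaries.

Smarra, Capuano and Kuntz [4] computed this background for circular scalarized binaries, following related work on additional radiation channels [5,6]. They found that the spectral index of the timing residuals lies in the range $11/3\le\gamma\le13/3$, and obtained a Bayes factor of about 1.35 over General Relativity (GR). They also observed that stellar hardening and eccentricity can be distinguished from dipole emission for a single type of binary, and left the question open for realistic populations.

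Chen and Cao [7] later included eccentricity in a parametric fit of dipole emission. Within GR, a near-degeneracy between eccentricity and environments has been studied numerically [8,9], also for thermal eccentricity distributions. These studies assume specific population models. To our knowledge, it is not known which signatures of scalarization survive without that assumption.

In this article we address that question analytically. In Sec. II we collect the energy fluxes. In Sec. III we determine all the spectra that circular scalarized binaries can produce. In Sec. IV we prove an exact degeneracy with GR, find sharp conditions that remove it for orbits of any eccentricity, and discuss current data. We conclude in Sec. V, and give the longer proofs in the Appendices. The tools used for circular orbits, namely moment problems and Stieltjes representations, are classical [10–12]. We set $c=1$.

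## II. BH scalarization

### A. Assumptions

As in Ref. [4], the scalar is massless at large distance and does not couple to matter, so that PTAs see only tensor waves. The charges are constant during the inspiral, the orbits are Keplerian, and post-Newtonian (PN) corrections to the dipole flux are dropped. Our results hold within this description.

We assume no relation between charge and mass. The results therefore do not depend on the model of Ref. [1], whose effective field theory origin has been questioned [13].

### B. Energy fluxes

Consider a binary at redshift $z$, with chirp mass $\mathcal M$, symmetric mass ratio $\eta$, dimensionless charges $\alpha_A,\alpha_B$, orbital frequency $f_{\rm orb}$ and eccentricity $e$. Let $G_{\rm eff}=G(1+\alpha_A\alpha_B)>0$. Its binding energy and tensor emission are those of a GR binary with chirp mass $\mathcal M'=(1+\alpha_A\alpha_B)^{2/5}\mathcal M$ [4,14]:

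$$
E_B=-\frac{\mathcal M'}{2}(2\pi G\mathcal M'f_{\rm orb})^{2/3},\qquad
P_T=\frac{32}{5G}(2\pi G\mathcal M'f_{\rm orb})^{10/3}S_0(e). \tag{1}
$$

Here, with $g(j,e)$ the Peters-Mathews function [15],

$$
S_l(e)=\sum_{j\ge1}\Big(\frac j2\Big)^l g(j,e),\qquad
S_0=\frac{1+\frac{73}{24}e^2+\frac{37}{96}e^4}{(1-e^2)^{7/2}}. \tag{2}
$$

Harmonic $j$ carries the fraction $p_j=g(j,e)/S_0$ of the tensor power.

We label the inspiral by $\varepsilon=[2f_{\rm orb}/(1+z)]^{2/3}$, which is proportional to $|E_B|$. The total energy loss is [4,14]

$$
P_{\rm tot}=(1+b)P_T\Big[1+\frac{y_d}{\varepsilon}\psi(e)+m(e)+\mathcal E\Big], \tag{3}
$$

where

$$
y_d=\frac{5\,\eta^{2/5}(\alpha_A-\alpha_B)^2}{96(1+b)[\pi G_{\rm eff}\mathcal M(1+z)]^{2/3}},\qquad
\psi=\frac{(1-e^2)(1+e^2/2)}{1+\frac{73}{24}e^2+\frac{37}{96}e^4}. \tag{4}
$$

The terms in Eq. (3) are the following:

- $b\ge0$ is a constant describing scalar quadrupole emission. Its value plays no role below.
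- $y_d\psi/\varepsilon$ is the dipole term, with observed turnover frequency $y_d^{3/2}$. Note that $0\le1-\psi\le4e^2$.
- $m(e)$ is the scalar monopole term. We only use $0\le m\le m_0e^2$, where $m_0$ is a constant for each binary.
- $\mathcal E\ge0$ is the environmental loss. For circular orbits, a power-law environment has $\mathcal E=(y_t/\varepsilon)^k$. Stellar hardening removes energy at a constant rate, so it has $k=5$ [16].

In GR, $b=y_d=m_0=0$.

## III. Spectral shape of the SGWB in EsGB

### A. Characteristic strain

Let $y=f^{2/3}$, with $f$ the observed frequency. Harmonic $j$ is received at $y=\nu_j\varepsilon$, where $\nu_j=(j/2)^{2/3}$. Define $r=(1+b)P_T/P_{\rm tot}\in[0,1]$, and set $r=0$ before the binary forms.

The tensor energy emitted in harmonic $j$ is $r\,p_j\,{\rm d}|E_B|/(1+b)$. The standard expression for the ensemble-averaged strain [17,18] then gives

$$
\Phi(y)\equiv f^{4/3}h_c^2(f)=\int{\rm d}\mu\;\phi(y),\qquad
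\phi(y)=\sum_j\frac{1}{\nu_j}\,[r\,p_j]_{\varepsilon=y/\nu_j}, \tag{5}
$$

with

$$
{\rm d}\mu=\frac{4}{3\pi^{1/3}}\,\frac{(G\mathcal M')^{5/3}}{(1+b)(1+z)^{1/3}}\,{\rm d}n. \tag{6}
$$

Here ${\rm d}n$ is the comoving number density of mergers. We require only that $\Phi_\infty\equiv\int{\rm d}\mu$ be finite.

### B. The allowed spectra

For circular binaries in vacuum, Eq. (5) reduces to

$$
\Phi(y)=\int{\rm d}\mu\,\frac{y}{y+y_d}. \tag{7}
$$

If the charges are left free, every $y_d\ge0$ can occur. We also admit a term proportional to $y$, which is the dipole-dominated limit $y_d\to\infty$.

Given values $\Phi_i$ at $N$ distinct points $y_i>0$, define

$$
c_l=\sum_{i=1}^N\frac{(-y_i)^l\,\Phi_i/y_i}{\prod_{i'\ne i}(y_{i'}-y_i)},\qquad l=0,\dots,N-1. \tag{8}
$$

**Result 1.** *The values $\Phi_i$ are produced by some population of circular scalarized binaries in vacuum if and only if the two Hankel matrices*

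$$
(c_{a+a'})_{0\le a,a'\le\lfloor (N-1)/2\rfloor},\qquad
(c_{a+a'+1})_{0\le a,a'\le\lfloor (N-2)/2\rfloor} \tag{9}
$$

*are positive semidefinite. In that case $N$ values of $y_d$ suffice.*

The proof is in Appendix A. For $N=2$, the conditions say that $\Phi$ does not decrease and $\Phi/y$ does not increase, which is the range of slopes found in Ref. [4]. Each further bin adds a condition. A violation excludes all charge-mass relations and all merger densities at once.

### C. Running of the spectral index

The first condition beyond the slope has a simple local form. Define the index $\gamma(f)$ and its running $\beta(f)$ by

$$
s\equiv\frac{{\rm d}\ln\Phi}{{\rm d}\ln f}=\frac{13}{3}-\gamma,\qquad \beta=\frac{{\rm d}\gamma}{{\rm d}\ln f}.
$$

Consider any mixture of spectra $\phi=[1+(y_t/y)^k]^{-1}$ with a common $k$. Put $\kappa=2k/3$ and $w=1-\phi$. Then ${\rm d}\phi/{\rm d}\ln f=\kappa w\phi$ and ${\rm d}w/{\rm d}\ln f=-\kappa w(1-w)$. Differentiating $\Phi$ twice, and averaging with the probability measure $\phi\,{\rm d}\mu/\Phi$, we find

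$$
s=\kappa\langle w\rangle,\qquad \beta=s(\kappa-s)-2\kappa^2\,{\rm Var}(w). \tag{10}
$$

Since $0\le w\le1$, the variance lies between $0$ and $\langle w\rangle(1-\langle w\rangle)$. Hence $|\beta|\le s(\kappa-s)$. Dipole emission is the case $\kappa=2/3$.

**Result 2.** *Every population of circular scalarized binaries in vacuum satisfies, at every frequency,*

$$
|\beta|\le\Big(\gamma-\frac{11}{3}\Big)\Big(\frac{13}{3}-\gamma\Big)\le\frac19. \tag{11}
$$

The bound is sharp. A single value of $y_d$ gives the largest $\beta$, and a mixture of $y_d=0$ and $y_d\to\infty$ gives the smallest.

Equation (11) forces the spectrum to be almost a power law. On a band of width $L=\ln(f_{\max}/f_{\min})$, interpolate $\ln h_c$ linearly in $\ln f$ at the two Chebyshev nodes. The error is at most $L^2/16$ times the largest second derivative, which is at most $1/18$. There is thus a power law $h_{\rm PL}$, with $11/3\le\gamma\le13/3$, such that

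$$
|\ln(h_c/h_{\rm PL})|\le L^2/288 \tag{12}
$$

throughout the band.

## IV. Results

### A. An exact degeneracy with General Relativity

A single stellar-hardening turnover has $\beta=s(10/3-s)$, which violates Eq. (11) at every frequency. This is the distinction drawn in Ref. [4]. It does not survive a spread of environments.

Fix $k>1$, and consider a circular scalarized binary with $y_d>0$. It may have an environment of its own, $\mathcal E=(y_s/\varepsilon)^k$ with $y_s\ge0$. Define

$$
\rho(y_t)=\frac{k}{\pi}\,\frac{(y_d/y_t)\sin(\pi/k)}{\big|1+(y_d/y_t)\,{\rm e}^{i\pi/k}-(y_s/y_t)^k\big|^2}. \tag{13}
$$

We show in Appendix B that $\rho\,{\rm d}\ln y_t$ is a probability distribution, and that for all $y>0$

$$
\frac{1}{1+y_d/y+(y_s/y)^k}=\int\frac{\rho(y_t)\,{\rm d}\ln y_t}{1+(y_t/y)^k}. \tag{14}
$$

For $y_s=0$, Eq. (13) is a distribution of Lamperti type [12].

**Result 3.** *Take any Poisson population of such binaries. Replace each by a circular GR binary at the same redshift, with chirp mass $\mathcal M'$ and with an environmental scale $y_t$ drawn from Eq. (13). Keep $y_t=y_s$ if $y_d=0$. Divide the merger rate of each type of binary by $1+b$. Then the frequencies, amplitudes, positions and orientations of the sources have the same joint probability law in the two populations.*

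To prove this, note that the expected number of sources per unit $\ln f$ is proportional to the merger rate times the residence time,

$$
\frac{{\rm d}t_s}{{\rm d}\ln f}=\frac{2|E_B|}{3P_{\rm tot}}=\frac{r}{1+b}\,\tau_{\rm GR}(\mathcal M',z,f), \tag{15}
$$

where $\tau_{\rm GR}$ is the residence time in vacuum GR. The left side of Eq. (14) is $r$ for the scalarized binary. The right side is the mean of $r$ for its GR replacement. The two populations therefore have the same expected counts at every $(\mathcal M',z,f)$, and a Poisson process is determined by its expected counts. The leading-order tensor wave depends only on these variables and on angles, which have the same distribution in both cases. This proves Result 3.

The degeneracy thus extends from the mean spectrum to its fluctuations, its anisotropy and the counts of resolved sources. At this order, only a statistic sensitive to the frequency drift of individual binaries can separate the two populations. Pulsar terms provide such information [19,20].

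Equation (13) has unbounded support, but a finite band needs only a finite part of it. Take $y_s=0$, $k\ge3$, a band $[y_-,y_+]$ and any $\Lambda\ge1$. Put the binaries with $y_t<y_-/\Lambda$ in vacuum, and delete those with $y_t>\Lambda y_+$. Appendix B shows that, at every frequency in the band, the expected counts and $\Phi$ change by a relative amount of at most

$$
\frac{\Lambda^{1-k}}{k-1}. \tag{16}
$$

For stellar hardening, turnover frequencies within a factor of two of the band ($\Lambda=2^{2/3}$) reproduce any spectrum of the form (7) to within 4%.

### B. Breaking the degeneracy

By Result 3, evidence for scalarization from the background requires some prior restriction on the astrophysics. We now find how weak this restriction can be. We allow arbitrary eccentricities and environments, including environments that change $e$.

Fix $k>1$ and assign two scales to each binary. The first, $y_t$, is any number not smaller than the value $\varepsilon_0$ at formation, such that $\mathcal E\le(y_t/\varepsilon)^k$ whenever $\varepsilon\ge y_t$. The second is

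$$
y_e=\sup_{\rm inspiral}\frac{\varepsilon\,e^{4/3}}{1-e^2}. \tag{17}
$$

In vacuum GR the supremum is the initial value (Appendix C). For a very eccentric binary, $y_e^{3/2}$ is of the order of the frequency emitted at pericenter. We denote the tail weights by $T_t(u)=\mu(y_t>u)$ and $T_e(u)=\mu(y_e>u)$.

Since $\Phi\,{\rm d}y$ is proportional to the energy density of the background, the quantity

$$
D(Y)=\int_0^Y[\Phi_\infty-\Phi(y)]\,{\rm d}y \tag{18}
$$

measures the energy missing below the frequency $Y^{3/2}$. Logarithms of $Y$ or $u$ are taken in any fixed unit.

**Result 4.** *Suppose that $\int y_d\,{\rm d}\mu<\infty$ and that, as $u\to\infty$,*

$$
T_t(u)=o\Big(\frac1u\Big),\qquad T_e(u)=o\Big(\frac{\ln u}{u}\Big). \tag{19}
$$

*Then*

$$
\liminf_{Y\to\infty}\frac{D(Y)}{\ln Y}\ \ge\ \int y_d\,{\rm d}\mu. \tag{20}
$$

*If also $\int_{y_e>u}m_0\,{\rm d}\mu=o(1/u)$, the limit exists and equality holds. In particular, the limit vanishes in GR, whereas the left side is positive if binaries with $\alpha_A\ne\alpha_B$ have nonzero weight. Neither $o$ in Eq. (19) can be replaced by $O$: in each case a GR population then gives a positive limit.*

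If $\Phi=\Phi_\infty-C/y+o(1/y)$ at high frequency, the limit equals $C$. Result 4 therefore states when the $-1$PN coefficient of the spectrum is free of astrophysical contamination.

The result follows from a bound that holds for each binary at finite $Y$. Let $\delta(Y)=Y-\int_0^Y\phi\,{\rm d}y$, so that $D=\int\delta\,{\rm d}\mu$. We prove in Appendix C that

$$
-H-I\ \le\ \delta(Y)-y_d\ln\Big(1+\frac{Y}{y_d}\Big)\ \le\ H+\frac{k}{k-1}\min(y_t,Y)+3m_0\min(y_e,Y), \tag{21}
$$

where

$$
H=100\,Y\min\Big\{1,\Big(\frac{y_e}{Y}\Big)^{3/2}\Big\},\qquad
I=\int_0^Y\frac{y_d\,{\rm d}\varepsilon}{\varepsilon+y_d}\min\Big\{1,4\Big(\frac{y_e}{\varepsilon}\Big)^{3/2}\Big\}. \tag{22}
$$

Dipole emission removes the same energy per logarithmic interval at all frequencies well above its turnover. An environment with $k>1$ removes a finite total. Eccentricity in GR only moves energy between frequencies, which is why $H$ decreases once $Y>y_e$.

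As an example, consider GR binaries that evolve in vacuum from a thermal eccentricity distribution at $\varepsilon_0$, with $\int\varepsilon_0\,{\rm d}\mu<\infty$. The fraction with pericenter frequency above $f$ falls as $f^{-2/3}$, exactly like the dipole correction. One might therefore expect them to imitate dipole emission.

They do not. Here $1-e^2$ is initially uniform and $y_e\le\varepsilon_0/(1-e^2)$, so $T_e(u)\le u^{-1}\int\varepsilon_0\,{\rm d}\mu$. Equations (21) and (C7) then show that $D(Y)$ stays bounded. The same holds for any distribution with a bounded density in $e^2$. Even a tail as heavy as $u^{-1}(\ln u)^{1/2}$ leaves the limit equal to zero.

### C. Implications for current data

We perform no new fit, but three consequences follow directly.

First, Eq. (12) applies to the bands used in Ref. [4]. Over nine EPTA bins ($L=\ln9$), every spectrum of the form (7) is within 1.7% of a power law in strain. Over fourteen NANOGrav bins it is within 2.5%. No refinement of the charge or merger model can produce more structure in the mean spectrum.

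Second, NANOGrav finds a 95% interval $\beta\in[-0.80,2.96]$ for a constant running [21]. This contains the range allowed by Eq. (11) and is about 17 times wider. Establishing $|\beta|>1/9$ for the mean spectrum, after accounting for source discreteness, would exclude circular scalarized binaries in vacuum as the sole origin of the signal.

Third, Result 3 maps any prior on circular scalarized populations to a prior on GR populations with stellar hardening. The Bayes factor between the two is exactly one for all data insensitive to frequency drift. Longer observations of the background cannot change this.

## V. Conclusions

We have determined the full set of mean spectra produced by circular scalarized binaries, replacing a range of slopes by necessary and sufficient conditions. Every such population has a GR counterpart with the same source statistics. The background can therefore falsify the scenario without astrophysical input, but cannot confirm it without such input.

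The input needed is the pair of tail conditions in Eq. (19). Under these conditions, logarithmic growth of the missing energy implies scalar emission, whatever the remaining details of the population.

Result 4 concerns identifiability and is not a forecast. Its limit is taken within the leading-order description, while real spectra end at merger and present bands are short. At finite frequency one must use Eq. (21), whose constants we have not optimized. For eccentric GR populations that violate Eq. (19), we have shown imitation of the logarithmic coefficient, but not of the entire spectrum. Higher PN orders and evolving charges remain to be included.

## Appendix A: Conditions on a binned spectrum

Let $Q(t)=\prod_i(t+y_i)$. For $l\le N-1$, partial fractions give

$$
\frac{t^l}{Q(t)}=\sum_i\frac{(-y_i)^l}{(t+y_i)\prod_{i'\ne i}(y_{i'}-y_i)}. \tag{A1}
$$

The map from the $\Phi_i$ to the $c_l$ is invertible, since its matrix is a Vandermonde matrix times a diagonal one. Hence Eq. (7) holds at the $N$ points if and only if

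$$
c_l=\int{\rm d}\mu\,\frac{y_d^{\,l}}{Q(y_d)}. \tag{A2}
$$

A term proportional to $y$ adds a nonnegative constant to $c_{N-1}$ alone.

Define a linear functional on polynomials of degree at most $N-1$ by $\mathcal L(t^l)=c_l$. The matrices (9) are positive semidefinite exactly when $\mathcal L(U^2)\ge0$ and $\mathcal L(tW^2)\ge0$ for all real polynomials $U,W$ of admissible degree. Necessity follows from Eq. (A2), because these polynomials are nonnegative on $[0,\infty)$ and have nonnegative leading coefficients.

For sufficiency, consider the vectors with components $(1+t)t^l/Q(t)$, for $t\in[0,\infty]$. They form a compact subset of the nonnegative orthant that excludes the origin. The convex cone they generate is therefore closed.

If $(c_l)$ lay outside this cone, a separating hyperplane would give a polynomial $P\ge0$ on $[0,\infty)$, of degree at most $N-1$, with $\mathcal L(P)<0$. By the Markov-Lukács theorem [10], $P$ is a sum of terms $U^2$ and $tW^2$ of degree at most $N-1$. Then $\mathcal L(P)\ge0$, a contradiction.

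So $(c_l)$ lies in the cone. By Carathéodory's theorem it is a nonnegative combination of at most $N$ generators. This proves Result 1.

## Appendix B: The equivalent distribution of environments

Put $\zeta=y^{-k}$ and

$$
R(\zeta)=\frac{1}{1+y_d\,\zeta^{1/k}+y_s^k\,\zeta}. \tag{B1}
$$

For $0<\arg\zeta\le\pi$ the denominator has positive imaginary part, because $k>1$ and $y_d>0$. It is positive for $\zeta\ge0$, and takes conjugate values in the lower half-plane. Thus $R$ is analytic off the negative axis and continuous up to either side of it. Moreover $R(0)=1$, and $R=O(|\zeta|^{-1/k})$ at infinity.

Cauchy's formula on a keyhole contour gives the Stieltjes representation [11]

$$
R(\zeta)=\frac1\pi\int_0^\infty\frac{-{\rm Im}\,R(-t+i0)}{t+\zeta}\,{\rm d}t. \tag{B2}
$$

Substituting $t=y_t^{-k}$ yields Eqs. (13) and (14). Letting $y\to\infty$ in Eq. (14), monotone convergence gives $\int\rho\,{\rm d}\ln y_t=1$.

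To prove Eq. (16), set $y_s=0$ and $v=\ln(y_t/y_d)$. Then

$$
\rho=\frac{k\sin(\pi/k)}{2\pi\,[\cosh v+\cos(\pi/k)]}. \tag{B3}
$$

For $k\ge3$ we have $\cos(\pi/k)\ge1/2$. Together with $k\sin(\pi/k)\le\pi$, this implies $|{\rm d}\ln\rho/{\rm d}v|\le1$ and $\rho\le(1+{\rm e}^{-v})^{-1}$. With $X=\ln(y/y_d)$, it follows that

$$
\rho(v)\le\frac{y}{y+y_d}\,{\rm e}^{|v-X|}. \tag{B4}
$$

For $y$ in the band, every modified binary has $|v-X|\ge\ln\Lambda$, and its value of $r$ changes by at most ${\rm e}^{-k|v-X|}$. Integrating against Eq. (B4), each of the two modifications changes $y/(y+y_d)$ by a relative amount of at most $\Lambda^{1-k}/(k-1)$. The two changes have opposite signs, which proves Eq. (16).

## Appendix C: The missing energy

### 1. Harmonic sums

We need two sums besides $S_0$. The first is known from the calculation of tail fluxes [22]:

$$
S_2=\frac{1+\frac{85}{6}e^2+\frac{5171}{192}e^4+\frac{1751}{192}e^6+\frac{297}{1024}e^8}{(1-e^2)^{13/2}}. \tag{C1}
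$$

The second, $S_{-2}$, is proportional to the orbital average of $\ddot Q_{ab}\ddot Q_{ab}$, where $Q_{ab}$ is the trace-free part of $x_ax_b$. Let $\varrho$ be the separation, in units where the semimajor axis and the mean motion equal one. The Kepler equations give

$$
\tfrac14\ddot Q_{ab}\ddot Q_{ab}=\tfrac23(\varrho^{-1}-1)^2+2(1-e^2)\varrho^{-3}.
$$

The orbital averages of $\varrho^{-1}$, $\varrho^{-2}$ and $\varrho^{-3}$ are $1$, $(1-e^2)^{-1/2}$ and $(1-e^2)^{-3/2}$. Normalizing at $e=0$,

$$
S_{-2}=\frac{4}{3\sqrt{1-e^2}}-\frac13. \tag{C2}
$$

Since $S_0\ge(1-e^2)^{-7/2}$, we have $S_{-2}<S_0$ for $e>0$.

Direct expansion shows that, for $0\le e\le1$, the numerator of $S_2$ is at most $1+12e^2$ times that of $S_0$. Using $(1-e^2)^3\ge1-3e^2$, we obtain

$$
V\equiv\sum_jp_j\Big(\frac j2-\frac2j\Big)^2=\frac{S_2+S_{-2}}{S_0}-2\le\frac{S_2}{S_0}-1\le\frac{15e^2}{(1-e^2)^3}. \tag{C3}
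$$

Now put $\ell=\varepsilon/(1-e^2)$. Equation (17) says that $\ell e^{4/3}\le y_e$. Hence $e^2\le(y_e/\varepsilon)^{3/2}$ and $\ell=\varepsilon+\ell e^2\le\varepsilon+y_e$. Therefore

$$
\varepsilon^3V\le15\,\ell^3e^2\le15\,y_e^{3/2}(\varepsilon+y_e)^{3/2}. \tag{C4}
$$

In vacuum GR, $\ell^{-1}\propto e^{12/19}(1+121e^2/304)^{870/2299}$ [23], so

$$
\frac{{\rm d}\ln(\ell e^{4/3})}{{\rm d}\ln e}=\frac{40}{57}-\frac{1740}{2299}\,\frac{121e^2}{304+121e^2}>0.
$$

As $e$ decays, $\ell e^{4/3}$ decreases, and $y_e$ is its initial value.

### 2. The bound for one binary

Integrating Eq. (5) gives

$$
\delta(Y)=\int_0^Y(1-r)\,{\rm d}\varepsilon+H_+-H_-,
$$

$$
H_+=\int_0^Y{\rm d}\varepsilon\;r\sum_{j:\,\nu_j\varepsilon>Y}p_j,\qquad
H_-=\int_Y^{2^{2/3}Y}{\rm d}\varepsilon\;r\,p_1. \tag{C5}
$$

Both $H_\pm$ lie in $[0,Y]$. Suppose now that $y_e\le Y$.

Only $j\ge3$ contributes to $H_+$. For these terms,

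$$
1<\Big(\frac\varepsilon Y\Big)^3\Big(\frac j2\Big)^2\le\frac{81}{25}\Big(\frac\varepsilon Y\Big)^3\Big(\frac j2-\frac2j\Big)^2.
$$

By Eq. (C4),

$$
H_+\le\frac{243}{5}\,\frac{y_e^{3/2}}{Y^3}\int_0^Y(\varepsilon+Y)^{3/2}{\rm d}\varepsilon<91\,Y\Big(\frac{y_e}{Y}\Big)^{3/2}.
$$

In $H_-$ we use $p_1\le4V/9$ and $\varepsilon+y_e\le2\varepsilon$, which give $H_-\le12\,Y(y_e/Y)^{3/2}$. Thus $0\le H_\pm\le H$ in all cases, and $|H_+-H_-|\le H$.

Next, let $r_0=\varepsilon/(\varepsilon+y_d)$, so that $\int_0^Y(1-r_0)\,{\rm d}\varepsilon=y_d\ln(1+Y/y_d)$. After formation, Eq. (3) gives

$$
r-r_0=r\,r_0\Big[\frac{y_d}{\varepsilon}(1-\psi)-m-\mathcal E\Big]. \tag{C6}
$$

It follows that

$$
r-r_0\le\frac{y_d}{\varepsilon+y_d}\min\Big\{1,4\Big(\frac{y_e}{\varepsilon}\Big)^{3/2}\Big\},
$$

$$
r_0-r\le\min\Big\{1,\Big(\frac{y_t}{\varepsilon}\Big)^k\Big\}+m_0\min\Big\{1,\Big(\frac{y_e}{\varepsilon}\Big)^{3/2}\Big\}.
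$$

Both inequalities also hold before formation, where $r=0$ and $\varepsilon\le y_t$. Integrating them over $[0,Y]$ proves Eq. (21).

### 3. The population average

Equation (C5) gives $|\delta|\le Y$, and Eq. (21) gives $\delta/Y\to0$. Hence $\Phi_\infty=\lim Y^{-1}\int_0^Y\Phi\,{\rm d}y$, so $D$ is determined by the spectrum alone.

In terms of the tail weights,

$$
\int\min(y_t,Y)\,{\rm d}\mu=\int_0^YT_t\,{\rm d}u,\qquad
\int H\,{\rm d}\mu=\frac{150}{\sqrt Y}\int_0^Y\sqrt u\;T_e\,{\rm d}u. \tag{C7}
$$

Under Eq. (19), both are $o(\ln Y)$. The first identity, applied to $y_e$ with the measure $m_0\,{\rm d}\mu$, shows that the monopole term is $o(\ln Y)$ under the additional hypothesis of Result 4.

Fix $y_*>0$. For $Y\ge y_*$,

$$
0\le I\le y_d\ln(1+Y/y_d)\le y_*+y_d\ln(Y/y_*).
$$

For each binary, $I$ stays bounded as $Y\to\infty$. Dominated convergence then gives $\int I\,{\rm d}\mu=o(\ln Y)$ and

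$$
\frac{1}{\ln Y}\int y_d\ln(1+Y/y_d)\,{\rm d}\mu\;\longrightarrow\;\int y_d\,{\rm d}\mu.
$$

The lower bound in Eq. (21) now yields Eq. (20), and the upper bound yields the case of equality.

### 4. Sharpness

For environments, take circular GR binaries distributed according to Eq. (B3), with one value of $y_d$. Their tail satisfies

$$
u\,T_t(u)\to\Phi_\infty\,y_d\,\frac k\pi\sin\frac\pi k,
$$

so $T_t=O(1/u)$. By Eq. (14), $D=\Phi_\infty y_d\ln(1+Y/y_d)$, and the limit is $\Phi_\infty y_d>0$.

For eccentricity, take vacuum GR inspirals that start from $\varepsilon\to0$ and $e\to1$. These are rescalings of a single trajectory, so $\delta(Y)=y_e\,\delta_1(Y/y_e)$. Here $r=1$ and $\delta_1=H_+-H_-$, and each of the two terms is at most $100\min(\xi,\xi^{-1/2})$ at argument $\xi$.

Choose ${\rm d}\mu=K\ln(y_e/y_*)\,{\rm d}y_e/y_e^2$ for $y_e>y_*$, with $K>0$. Then $T_e(u)=K[1+\ln(u/y_*)]/u$ for $u>y_*$, and

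$$
D(Y)=K\int_0^{Y/y_*}\ln\Big(\frac{Y}{y_*\xi}\Big)\,\delta_1(\xi)\,\frac{{\rm d}\xi}{\xi}.
$$

By dominated convergence, $D/\ln Y\to KJ$, where

$$
J=\int_0^\infty\delta_1(\xi)\frac{{\rm d}\xi}{\xi}
=\int_0^\infty{\rm d}\varepsilon\sum_jp_j\ln\nu_j
\ \ge\ \frac13\int_0^\infty{\rm d}\varepsilon\,\ln\frac{S_0}{S_{-2}}\ >0. \tag{C8}
$$

The second equality follows from Eq. (C5), exchanging the order of integration separately in $H_+$ and $H_-$. The inequality is Jensen's, since $\ln\nu_j=-\frac13\ln[(j/2)^{-2}]$. This completes the proof of Result 4.
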